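\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Real}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}}
\newcommand{\br}{{\mathrm{br}}}
\newcommand{\sbr}{{\mathrm{sb}}}

\begin{document}

\title{Knots of maximal superbridge index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we find the largest superbridge index that a knot of given bridge index can have.
For every $b \geq 2$ there are infinitely many $b$-bridge knots all of whose embeddings meet some plane in
at least $6b-2$ points. These knots have superbridge index $3b-1$, so the upper bound of Adams et al.\ is sharp
for every $b$. When $b=2$ we look at the knot from the middle of an alternating quadrisecant, which
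leaves a problem about great circles and a knot diagram. We deduce that knots of superbridge index at most four
have diagrams with boundedly many twist regions. When $b \geq 3$ the plane is found using hyperbolic geometry and a
mod-$2$ count on the space of oriented planes modulo reversal.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we determine the optimal upper bound for Kuiper's superbridge index in terms of the bridge index.
The problem is one of lower bounds. We need knot types that force many coplanar points on every one of their embeddings.

\begin{defn}
Let $f : S^1 \to \Real^3$ be a smooth embedding. Its \emph{superbridge number} is the supremum, over non-zero linear functions $\phi$,
of the number of local maxima of $\phi \circ f$. Its \emph{degree} is the supremum of the number of points in which it meets
a transverse plane. The minima of these two numbers over a knot type $K$ are the \emph{superbridge index} $\sbr(K)$ and the
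\emph{geometric degree} $\deg(K)$. We write $\br(K)$ for the bridge index.
\end{defn}

Inscribing polygons and rounding corners increase neither number, so polygonal embeddings give the same invariants.
The geometric degree is even, and $\deg(K) \leq 2\,\sbr(K)$. Adams, Agarwal, Allen, Khandhawit, Simons, Winarski and Wootters
\cite{AAA} proved that every knot satisfies
\begin{equation}\label{upper}
\sbr(K) \leq 3\,\br(K) - 1.
\end{equation}

\begin{thm}\label{mainthm}
For every $b \geq 2$ there are infinitely many knots $K$ with
$$\br(K) = b, \qquad \deg(K) = 6b-2, \qquad \sbr(K) = 3b-1.$$
\end{thm}

Thus (\ref{upper}) cannot be improved for any bridge index $b \geq 2$. For $b=2$ we prove a structure theorem.
A \emph{twist region} of a knot diagram is a maximal row of bigon faces, or a crossing that lies on no bigon face.

\begin{thm}\label{twistthm}
There is a constant $T$ such that every knot with $\deg(K) \leq 8$, and so every knot with $\sbr(K) \leq 4$, has a diagram
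with at most $T$ twist regions. Every two-bridge knot with a sufficiently long continued fraction has $\deg(K)=10$ and $\sbr(K)=5$.
\end{thm}

Our approach for $b=2$ was suggested by Budney's paper \cite{Bud}. He measures knotting by the collinear quadruples whose order an embedding
shuffles, so that points $p_1, p_2, p_3, p_4$ of the knot appear on a line as $p_3 < p_1 < p_4 < p_2$. He then reduces the count
of these \emph{alternating quadrisecants} to planar geometry. Where a reversal symmetry kills the integer count, he divides by
the reversal and counts mod $2$, a step that resembles our use of the Borsuk--Ulam theorem for $b \geq 3$.

In Section \ref{quadsec} we put the shuffle to a different use. Project the knot radially from a point between $p_1$ and $p_4$.
The knot becomes four arcs running from pole to pole, and a generic great circle crosses each of them an odd number of times. So a great
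circle that meets an arc twice must meet it a third time. In degree eight these forced intersections confine all but boundedly many crossings
to boundedly many twist regions.

In Section \ref{platsec} we treat $b \geq 3$, where the four strands supplied by a quadrisecant are too few. We cut space into three
slabs and look for one plane meeting the knot $2b-1$ times in each. Such planes are detected by the zeros of an odd map
$S^3 \to \Real^3$ on the sphere of oriented planes. Reversing a plane pairs off these zeros with opposite signs, so
the integer count vanishes. The mod-$2$ count on the quotient does not, by the Borsuk--Ulam theorem.

The superbridge index was introduced by Kuiper \cite{Kui}. He showed that $\sbr(K) > \br(K)$ for non-trivial knots, and that the
$(p,q)$-torus knot with $2 \leq p<q$ has superbridge index $\min\{2p,q\}$. Furstenberg, Li and Schneider \cite{FLS} proved
$\sbr(K) \leq 5\,\br(K)-3$, which was later improved to (\ref{upper}). Jeon and Jin \cite{JJ} projected along a quadrisecant to show that
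only finitely many knots have superbridge index three. Shonkwiler \cite{Sho} has tabulated the values known for small knots.
To our knowledge no non-trivial knot with $\sbr(K) > 2\,\br(K)$ was previously known. In particular \cite{AAA} leaves open whether a
two-bridge knot can have superbridge index $5$ or geometric degree $10$.

Several of our tools come from elsewhere. Alternating quadrisecants were counted in \cite{BCSS}, and their existence on all
non-trivial knots is due to Denne \cite{Den}. The observation that planes through the middle segment meet the knot four times belongs to the
theory of the second hull \cite{CKKS, Den}. Comparing the flat slices of a knot with a hyperbolic metric, by straightening simplices,
follows Gromov and Guth \cite{GG}. Bisecting several regions with one member of a family of cycles is a method of Gromov and of Guth
\cite{Guth}. Hass, Thompson and Thurston \cite{HTT} used long product regions in a similar way to bound the genus of
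stabilized Heegaard splittings. The blocks from which we build our examples are Agol's \cite{Agol}.

\section{The quadrisecant diagram}\label{quadsec}

We start by replacing the degree condition with one that is stable under perturbation. Zeros of smooth functions are
always counted with multiplicity.

\begin{lem}\label{smoothlem}
A non-trivial knot type with $\deg(K) \leq d$ has a smooth representative $f$ such that $\phi \circ f$ has at most $d$ zeros for
every non-zero affine function $\phi$. This property persists under $C^\infty$-small perturbations of $f$.
\begin{proof}
Let $f_0$ have degree at most $d$. By Sard's theorem each $\phi \circ f_0$ has at most $d$ cyclic sign changes.
Let $V_k$ denote convolution with the probability density proportional to $\cos^{2k}(t/2)$. P\'olya and Schoenberg \cite{PS} proved
that if $V_k u$ is not identically zero, then its number of zeros is at most the number of cyclic sign changes of $u$.
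For large $k$ the curve $f = V_k f_0$ is $C^1$-close to $f_0$. It therefore has the same knot type and is not planar. As
$\phi \circ f = V_k(\phi \circ f_0)$, it has the required property.

Suppose $f_j \to f$ smoothly and $\phi_j \circ f_j$ has more than $d$ zeros. Normalize the $\phi_j$ and pass to a limit $\phi \neq 0$.
By Rolle's theorem $\phi \circ f$ has more than $d$ zeros, which is impossible.
\end{proof}
\end{lem}

The signed count of alternating quadrisecants is the type-$2$ invariant \cite{BCSS}, so they exist whenever that invariant
is non-zero. We use the unconditional form.

\begin{thm}[Denne \cite{Den}]\label{dennethm}
If $f : S^1 \to \Real^3$ is a non-trivial tame knot, there are points $t_1, t_2, t_3, t_4$ in cyclic order for one of the orientations of $S^1$,
whose images $p_i = f(t_i)$ lie on a line in the order $p_3 < p_1 < p_4 < p_2$.
\end{thm}

\subsection{The degree bound in terms of great circles.}

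For the rest of this section $K$ is non-trivial and $\deg(K) \leq 8$. Take $f$ as in Lemma \ref{smoothlem} with $d=8$, and let $L$ be a line
as in Theorem \ref{dennethm}. Put the origin at a point of $L$ which is between $p_1$ and $p_4$ and not on the knot. Let $g = f/|f|$.
Then $g(t_1)=g(t_3)$ and $g(t_2)=g(t_4)$ are antipodal points of $S^2$, which we call the \emph{poles}.

Perturb $f$, keeping the four points $p_i$ fixed, so that $g$ is an immersion whose only multiple points are transverse double points.
With $|f|$ deciding over and under, $g$ is a diagram of $K$ on $S^2$. We call it the \emph{quadrisecant diagram}. The four components of
$S^1 \setminus \{t_1,t_2,t_3,t_4\}$ are its \emph{arcs}. For a linear function $\phi$, the functions $\phi \circ f$ and $\phi \circ g$
have the same signs and zeros, and we refer to these as the signs and zeros of $\phi$.

\begin{lem}\label{paritylem}
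Let $\phi$ be a non-zero linear function. Let $I_1, \dots, I_k$ be disjoint intervals, each contained in an arc, and
suppose $\phi$ has $n_j$ zeros on $I_j$. Then $\sum_j \lfloor n_j/2 \rfloor \leq 2$.
\begin{proof}
It suffices to treat the case where the intervals are the four arcs. If $\phi$ vanishes on $L$ then it has zeros at the four $t_i$,
which leaves at most four on the arcs. Otherwise the signs of $\phi$ at $t_1, t_2, t_3, t_4$ alternate. Then each $n_j$ is odd,
and $4 + 2\sum_j \lfloor n_j/2 \rfloor = \sum_j n_j \leq 8$.
\end{proof}
\end{lem}

\subsection{Counting the twist regions.}

\begin{prop}\label{twistprop}
The number of twist regions of the quadrisecant diagram is bounded by an absolute constant.
\begin{proof}
Cut $S^1$ at $t_1$ to order it linearly. Choose one crossing from each twist region that does not contain a pole. Each chosen crossing
has two parameters $s < s'$, both lying in arcs. Suppose the number of twist regions exceeds a suitable absolute constant.
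Then Ramsey's theorem provides $31$ chosen crossings $x_1, \dots, x_{31} \in S^2$, with parameters $s_i < s_i'$ and $s_1 < \dots < s_{31}$, such that:
\begin{itemize}
\item[(a)] the $s_i$ all lie in one arc, and the $s_i'$ all lie in one arc;
\item[(b)] the relative order of $s_i, s_i', s_j, s_j'$ is the same for all $i<j$;
\item[(c)] the sign of $\det(x_i,x_j,x_k)$ is the same for all $i<j<k$.
\end{itemize}
The sign in (c) is not zero, since otherwise one plane would contain all the $x_i$. Replacing $\det$ by $-\det$ if necessary, we take it to be positive.
We will show that two of the $x_i$ lie in the same twist region, which is a contradiction.

\emph{Step 1: the crossings lie along two disjoint strands.}
Suppose the order in (b) is $s_i < s_i' < s_j < s_j'$. The function $\det(x_2,x_4,\cdot)$ has signs $+,-,+$ at $s_1,s_3,s_5$.
It has an odd number of zeros on $(s_1,s_3)$, and these include $s_2$ and $s_2'$, so there are at least three. The same holds on $(s_3,s_5)$.
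Six zeros on one arc contradict Lemma \ref{paritylem}.

So the order is $s_i<s_j<s_i'<s_j'$ or $s_i<s_j<s_j'<s_i'$. Write $I_{j,k} = [s_j,s_k]$, and let $I'_{j,k}$ be the closed interval with
ends $s_j'$ and $s_k'$. Then $I = I_{1,31}$ and $I' = I'_{1,31}$ are disjoint, each lies in an arc, and each visits the $x_i$ in order or in reverse order.

Call a linear function \emph{admissible} if it is positive at $x_1$ and $x_{31}$, and negative at some $x_i$. It then has a positive even
number of zeros on each of $I$ and $I'$. Lemma \ref{paritylem} gives the following.
\begin{itemize}
\item[$(*)$] An admissible function has exactly two zeros on $I$ and exactly two on $I'$. It has at most one zero on any interval
that lies in an arc and misses $I \cup I'$.
\end{itemize}
For $1 < j \leq k < 31$ put
$$\phi_{j,k}(v) = \det(x_{j-1}+x_j,\ x_k+x_{k+1},\ v).$$
Expanding and using (c), we see that $\phi_{j,k}(x_i)$ is negative for $j \leq i \leq k$ and positive for all other $i$. By $(*)$ its only zeros on
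$I$ are one in $(s_{j-1},s_j)$ and one in $(s_k,s_{k+1})$. The corresponding statement holds on $I'$.

\emph{Step 2: the two strands form a braid.}
On $I_{2,29} \cup I'_{2,29}$ we have $\phi_{2,30} < 0 < \phi_{30,30}$. On the open lune in $S^2$ defined by these inequalities, define
$\lambda \in (0,1)$ by
$$(1-\lambda)\,\phi_{2,30} + \lambda\, \phi_{30,30} = 0.$$
The level sets of $\lambda$ are half great circles, and they foliate the lune. For a constant value of $\lambda$ the left side is an admissible function
with a zero in $(s_{30},s_{31})$. By $(*)$ it has at most one zero on $I_{2,29}$. Hence $\lambda \circ g$ is strictly monotone
on $I_{2,29}$, and likewise on $I'_{2,29}$.

\emph{Step 3: some stretch of the braid meets nothing else.}
Consider the thirteen sets $G_i = I_{i,i+1} \cup I'_{i,i+1}$, for $i = 3,5,\dots,27$. The function $\phi_{i,i+1}$ is negative on $G_i$
and positive on the other twelve.

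Removing $I \cup I'$ from the four arcs leaves six intervals. Suppose one of them contains points $u_1<u_2<u_3$ that $g$ maps into three
different sets $g(G_i)$. If $g(u_2) \in g(G_i)$, then $\phi_{i,i+1}$ has signs $+,-,+$ at $u_1,u_2,u_3$, contrary to $(*)$.
So the images of the six intervals meet at most twelve of the sets $g(G_i)$. Fix an $i$ for which they miss $g(G_i)$.

The poles are not in $g(G_i)$, so $g^{-1}g(G_i) \subset I \cup I'$. As $\phi_{i,i+1}$ is negative on $g^{-1}g(G_i)$, this set lies
in $I_{2,29} \cup I'_{2,29}$. By Step 2 it is therefore equal to $G_i$.

Thus $g(I_{i,i+1})$ and $g(I'_{i,i+1})$ are graphs over one interval of values of $\lambda$, and no other part of the diagram meets them.
Between two consecutive common points they enclose a disc. The remaining edges at the two corners lie outside the disc,
by the monotonicity of $\lambda \circ g$. The diagram is connected, so the disc is a bigon face. Hence a row of bigons joins $x_i$ to $x_{i+1}$.
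\end{proof}
\end{prop}

Up to mirror image, a two-bridge knot is given by a continued fraction $[a_1,\dots,a_k]$ with all $a_i \geq 1$ and $a_1,a_k \geq 2$.
The next corollary completes the proof of Theorem \ref{twistthm}, and of the case $b=2$ of Theorem \ref{mainthm}.

\begin{cor}\label{twobridgecor}
Hyperbolic knots with $\deg(K) \leq 8$ have bounded volume. There is a $k_0$ such that every two-bridge knot with $k \geq k_0$
has $\deg(K)=10$ and $\sbr(K)=5$.
\begin{proof}
Take a diagram with at most $T$ twist regions. Encircle each twist region with an unknot, and delete pairs of its crossings until at most one remains.
The resulting link has at most $5T$ crossings, and the complement of $K$ is a Dehn filling of its complement. There are finitely many such links.
Simplicial volume does not increase under Dehn filling, and for hyperbolic manifolds it is proportional to the volume \cite[\S 6.5]{Thu}.
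This proves the first claim.

For $k \geq 2$ the two-bridge knot is hyperbolic \cite{Men}, and its standard diagram is prime and alternating with $k$ twist regions.
By Lackenby's theorem \cite{Lac} such a knot has volume at least $v_3(k-2)/2$, where $v_3$ is the volume of the regular ideal tetrahedron.
For large $k$ we conclude from (\ref{upper}) that $10 \leq \deg(K) \leq 2\,\sbr(K) \leq 10$.
\end{proof}
\end{cor}

The number of two-bridge knots grows exponentially with the crossing number $\sum a_i$, while the number with $k<k_0$ grows polynomially.
So almost every two-bridge knot has superbridge index five.

\section{Computing the degree of twisted plats}\label{platsec}

In this section we fix $b \geq 3$. We build $b$-bridge knots whose complements contain a long hyperbolic region separated by
$2b$-punctured spheres. Given any embedding of such a knot, straightening turns convex subsets of $\Real^3$ into subsets of the
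hyperbolic manifold. The point of the argument is a comparison of areas. A disc with $w$ punctures straightens to
$2w-1$ ideal triangles, whereas a sphere with $2b$ punctures needs $4b-4$. So a disc can only separate the long region if $w \geq 2b-1$.

\subsection{The knots.}\label{knotsec}

Let $n$ be a positive integer. Write $S^3$ as the union of a lower ball, $S^2 \times [0,n+1]$, and an upper ball. Let $h$ be the
height function, extended over the balls with one critical point in each. Mark $2b$ points on the equator of $S^2$. They cut the equator into
$2b$ \emph{gaps}, which we number cyclically. Take the vertical strands through the marked points. Join them in the lower ball by arcs parallel
to the odd gaps, and in the upper ball by arcs parallel to the even gaps. The result is a single circle $K_0$. We draw it in the \emph{mirror},
the $2$-sphere formed by the equators of all the levels.

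Regard the gaps as the vertices of a $2b$-gon. A diagonal gives an arc in a hemisphere joining two gaps, and doubling the arc across
the equator gives a circle. In this way a triangulation of the polygon gives a pants decomposition of the $2b$-punctured sphere. Let $P$ be a
triangulation in which each even gap belongs to only one triangle, and let $P'$ be its rotation by one step.

We place triangulations at finitely many heights, with consecutive ones differing by a flip. Start with $P$ at height $0$.
Between heights $0$ and $1$, take the diagonals of $P$ in turn, flipping each one and then flipping it back. Repeat this periodically up to height $n$.
Between heights $n$ and $n+1$, pass by flips from $P$ to $P'$. For each maximal run of consecutive triangulations that contain a given diagonal,
take the vertical annulus swept out by its circle. A run of length one gives just a circle, which we also call an annulus.
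Let $N$ be the complement in $S^3$ of $K_0$ and all these annuli.

\begin{lem}\label{hyplem}
The manifold $N$ has a complete hyperbolic metric of finite volume. On $\{0 \leq h \leq n\}$ the metric is periodic under the unit vertical translation,
and one period is independent of $n$.
\begin{proof}
By the Koebe--Andreev--Thurston theorem, a simplicial triangulation $\mathcal N$ of $S^2$ is the nerve of a circle packing. The packing and
its dual packing bound a right-angled ideal polyhedron (see the appendix of \cite{Lac}). It has a white face for each vertex of $\mathcal N$,
a shaded triangle for each triangle, and an ideal vertex for each edge. Its double along the white faces is a hyperbolic manifold $X(\mathcal N)$
bounded by totally geodesic thrice-punctured spheres.

Cut $N$ along the levels that carry triangulations. We identify each piece by cutting it in half along the mirror.
\begin{itemize}
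\item A flip takes place in a four-holed sphere times an interval. Half of this piece has four white faces, from four gaps, and four shaded triangles,
two at each end. The piece is $X(\mathcal N)$ with $\mathcal N$ the boundary of a tetrahedron. This is Agol's block \cite{Agol}.
\item In the lower ball, $K_0$ cuts the mirror into $b+1$ white faces. There is one for each odd gap, and one that touches all the even gaps.
The shaded triangles are the triangles of $P$. So the piece is $X(\mathcal N)$, where $\mathcal N$ is a triangulated $b$-gon together with
the cone on its boundary. This is simplicial because $b \geq 3$. The upper ball is the same.
\item Every other piece is a pair of pants times an interval, and we absorb it into a neighbouring piece of the same period.
\end{itemize}
Every homeomorphism between thrice-punctured spheres is isotopic to an isometry, so the pieces can be glued by isometries, in the same way in each period.
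The cusps of the pieces have rank one. Their cross-sections of a fixed small circumference match up under the gluing, so the metric is complete.
\end{proof}
\end{lem}

Choose the following three sets, periodic in $\{0 \leq h \leq n\}$, so that all their components have disjoint closures.
\begin{itemize}
\item $V$ is the union of $2b$ thin open vertical cylinders around the strands.
\item $W$ is a union of thin open product neighbourhoods of the annuli. On each of these solid tori, $h$ varies by less than $3$.
\item The \emph{column} is $\Delta \times [0,n]$, where $\Delta \subset S^2$ is a small square. We identify $\Delta$ with $[0,1]^2$.
\end{itemize}
In each component of $W$, cut along a horizontal annulus and reglue by $m$ Dehn twists. This amounts to regluing some level spheres by homeomorphisms that
fix the marked points. It turns $(S^3,K_0)$ into a pair $(S^3,K_{n,m})$, where $K_{n,m}$ is a knot in $b$-bridge position with respect to $h$.
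We keep the names $h$, $V$, $W$. The complement $M$ of $K_{n,m}$ is the $1/m$ Dehn filling of $N$ on the cusps in $W$.

\begin{prop}\label{geomprop}
There are constants $c_0,\delta_0>0$, and for each $R \geq 1$ a constant $r$, all independent of $n$, with the following property.
For every $n$, and all $m$ sufficiently large in terms of $n$ and $R$, the manifold $M$ has a complete hyperbolic metric of finite volume such that:
\begin{enumerate}
\item the coordinate map from the column to $[0,1]^2 \times [0,n]$ multiplies lengths by at most $c_0$;
\item no essential loop of length less than $\delta_0$ passes through a point $x \notin V \cup W$ with $r \leq h(x) \leq n-r$;
\item a path of length at most $R$, starting at a point $x \notin V$ with $r \leq h(x) \leq n-r$, stays at heights within $r$ of $h(x)$.
\end{enumerate}
\begin{proof}
By Thurston's hyperbolic Dehn surgery theorem (\cite[\S 5.8]{Thu}, \cite[Chapter E]{BP}), $M$ is hyperbolic for large $m$, and the metrics can be
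chosen to converge on compact subsets of $N$ to the metric of $N$.

Let $Y$ be the complete hyperbolic manifold obtained by repeating the period infinitely often in both directions, and let $Z = Y \setminus (V \cup W)$.
Modulo the translation, $Z$ is compact, and so is its closed $2R$-neighbourhood. Hence the column coordinates are uniformly Lipschitz, and
the injectivity radius of $Y$ is bounded below on $Z$. Also there is an $r_1$ such that $h$ varies by less than $r_1$ on every ball of radius $2R$ centred in $Z$.
The balls whose centres have $r_1 \leq h \leq n-r_1$ lie in a compact subset of $N$. For large $m$ the two metrics differ there, and on the column, by a factor
less than $2$. This proves (1) and (2), and (3) for $x \in Z$.

A path that starts in $W$ either stays in one component of $W$, or reaches $Z$ at a height within $3$ of its starting height. So $r = r_1+3$ works.
\end{proof}
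\end{prop}

\subsection{Straightening convex sets.}

Let $d = 6b-4$, and suppose $K$ is any hyperbolic knot with $\deg(K) \leq d$. In this subsection \emph{bounded} means bounded by a function of $b$ alone.
Represent $K$ by a polygon inscribed in a curve given by Lemma \ref{smoothlem}. A plane contains at most $d$ vertices of $K$, and strictly separates the
ends of at most $d$ edges. So every plane meets at most $3d$ edges, and a plane that misses the vertices meets $K$ in at most $d$ points.

Write $M = S^3 \setminus K = \Hyp^3/\Gamma$, where $S^3 = \Real^3 \cup \{\infty\}$, and let $\mathcal P$ be the set of parabolic fixed points of $\Gamma$.
Let $E_*$ be the $\Gamma$-coinvariants of the oriented simplicial chain complex of the full simplex on $\mathcal P$. In it, a tuple with a repeated
entry is zero. The group $\Gamma$ acts freely on the finite subsets of $\mathcal P$ with at least two elements. So for $k \geq 1$ the group $E_k$ has a basis of ideal
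$k$-simplices in $M$. We write $|c|$ for the number of simplices in a chain $c$, with multiplicity.

\begin{defn}
The \emph{odd set} $O(c) \subset M$ of a chain $c \in E_3$ is the set of points covered an odd number of times by its geodesic ideal tetrahedra.
We ignore sets of measure zero. We write $A \approx A'$ when the symmetric difference $A \triangle A'$ has bounded volume.
\end{defn}

We have $O(c+c') = O(c) \triangle O(c')$ and $\mathrm{vol}\, O(c) \leq v_3|c|$. A generic path has exactly one end in $O(c)$ if and only if it crosses
the triangles of $\partial c$ an odd number of times.

Consider a piecewise-linear triangulation of $S^3$, or of a ball in $S^3$, whose intersection with $K$ is a subcomplex. A \emph{labelling} assigns points of $\mathcal P$
equivariantly to the lifts of the vertices not on $K$. If $\sigma$ is a simplex not contained in $K$, then $\sigma \setminus K$ is a simplex with some closed
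faces removed, so it lifts to $\Hyp^3$. Near a vertex on $K$ the lift lies in a single horoball, and we label that vertex with the centre of the horoball.
The labels of the vertices determine an element of $E_*$, the \emph{straightening} of $\sigma$. Edges in $K$ straighten to zero, which is consistent because their two
ends get the same label. So straightening commutes with the boundary on triangles and tetrahedra. The odd set of a labelled triangulation is
the odd set of the sum of its straightened, coherently oriented tetrahedra.

Fix a coordinate cube $\Omega \subset \Real^3$ with $K$ in its interior. A \emph{cell} is a convex $3$-dimensional polytope $B \subset \Omega$ with at most eight faces, whose
boundary meets $K$ only in the interiors of faces and away from the vertices of $K$. The points of $K \cap \partial B$ are its \emph{punctures}, and their number is bounded.
For each cell, choose a linear triangulation of $\partial B$ whose vertices are the corners and the punctures. Extend it to a labelled triangulation of $B$, and let
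$O(B)$ be its odd set. Put $O(\emptyset)=\emptyset$.

A \emph{slab} is a cell $C$ consisting of the points of $\Omega$ whose third coordinate lies in a given interval. An affine function $\phi$ is \emph{generic} for $C$ if it is non-zero at the vertices of $K$ and at the
corners and punctures of $C$. In that case $C_\phi = C \cap \{\phi \geq 0\}$ is a cell or is empty.

\begin{lem}\label{celllem}
Odd sets have the following properties.
\begin{enumerate}
\item Every labelled triangulation of $S^3$ has odd set $M$.
\item If a labelled triangulation of a cell $B$ is linear on $\partial B$, with boundedly many triangles there, then its odd set is $\approx O(B)$.
\item $O(\Omega) \approx M$. If a plane cuts a cell $B$ into cells $B'$ and $B''$, then $O(B) \approx O(B') \triangle O(B'')$.
\item Let $C$ be a slab. Every non-zero affine function $\phi_0$ has a neighbourhood in which any two generic functions satisfy $O(C_\phi) \approx O(C_{\phi'})$.
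\end{enumerate}
\begin{proof}
(1) This is the standard fact that straightening has degree one; compare \cite[\S 6.1]{Thu}. Represent the points of $\mathcal P$ equivariantly by
light-like vectors in Minkowski space. Map each lifted simplex linearly to the convex hull of the vectors of its labels, and projectivize.
This defines a map from $S^3$ to $S^3/K$, the one-point compactification of $M$. It sends each tetrahedron onto its straightening or onto a null set.
Linear interpolation in Minkowski space is a homotopy from this map to the quotient map. The homotopy is continuous along $K$ because it moves points along geodesics and horoballs are convex.
So almost every point of $M$ is covered an odd number of times.

(2) Two labelled triangulations of $B$ that agree on $\partial B$ can be completed to $S^3$ by the same triangulation of the outside. By (1) they have the same odd set.

Now take two linear triangulations of $\partial B$ of bounded size. They have a common subdivision of bounded size. Place the two triangulations on the ends of $\partial B \times [0,1]$ and
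the subdivision in the middle. Then cone off the prisms over edges and triangles, in order of dimension. This triangulates $\partial B \times [0,1]$ with
boundedly many tetrahedra, and the arcs over the punctures are subcomplexes. Attaching it to $B$ as a collar changes one labelled boundary triangulation into the other.
It changes the straightened chain by boundedly many tetrahedra.

(3) The outside of $\Omega$ is the cone on $\partial \Omega$, so the first claim follows from (1). For the second, triangulate $B'$ and $B''$ so that they agree on their
common face, and apply (2).

(4) We may assume $\phi_0$ is not constant. Choose $\epsilon>0$ so small that $\phi_0-\epsilon$ is generic and $\{|\phi_0| \leq \epsilon\}$ meets at most $3d$ edges of $K$.
Let $\phi$ be generic with $|\phi-\phi_0|<\epsilon$ on $C$. Then $C_\phi$ is the union of $C_{\phi_0-\epsilon}$ and $B = C_\phi \cap \{\phi_0 \leq \epsilon\}$.
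If $B$ is not empty, it is a cell meeting at most $3d$ edges, so the pair $(B, K \cap B)$ has a linear triangulation of bounded size. By (2), $O(B) \approx \emptyset$.
By (3), $O(C_\phi) \approx O(C_{\phi_0-\epsilon})$.
\end{proof}
\end{lem}

\begin{lem}\label{disclem}
There is a bounded number $\tau$, and for each slab $C$ a set $\mathcal L(C)$ of at most $\tau$ ideal triangles in $M$, with the following property.
Suppose $\phi$ is generic and vanishes at no more than $2b-2$ points of $K \cap C$. Then there is a chain $c \in E_3$ with $O(c) \approx O(C_\phi)$ and $|\partial c| \leq \tau$,
such that at most $4b-5$ of the triangles of $\partial c$, counted with multiplicity, lie outside $\mathcal L(C)$.
\begin{proof}
The sphere $\partial \Omega$ is simply connected. Fix an equivariant assignment of one point of $\mathcal P$ to each of its lifts, and use it to label all vertices on $\partial \Omega$.

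Each horizontal face of $C$ is a square with boundedly many punctures. Consider the linear triangles in such a face that have their vertices at punctures or on $\partial \Omega$, and
otherwise miss $K$. They form a semialgebraic family of bounded complexity, which therefore has boundedly many components. The straightening is constant on each component. Put these straightenings in $\mathcal L(C)$.

In the same way, the oriented chords of the horizontal faces that miss $K$ fall into boundedly many deformation classes. Take a path which crosses one chord, travels along $\partial \Omega$, and crosses
a second chord. Its lift visits three lifts of $\partial \Omega$, whose labels depend, up to $\Gamma$, only on the two classes. When the three labels are distinct, put the triangle they span in $\mathcal L(C)$ too.

Triangulate $\partial C_\phi$ linearly, with the corners and the punctures as vertices. All the corners lie on $\partial \Omega$. Extend the triangulation over $C_\phi$ and straighten it.
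Triangles in $\partial \Omega$ straighten to zero, and triangles in the horizontal faces straighten to zero or into $\mathcal L(C)$. What remains is the convex polygon $D = C \cap \{\phi = 0\}$, which has $w \leq 2b-2$ punctures.

Suppose $w \geq 1$. By \cite{Hat}, any two triangulations of a surface with the same vertex set are related by flips, where loops and multiple edges are allowed. So we can flip the triangulation of $D$
until it contains a loop, based at a corner, that encloses all the punctures. There are boundedly many combinatorial types of initial triangulation, so boundedly many flips suffice.
Each flip changes the straightening of $D$ by the boundary of one ideal tetrahedron, or by zero. Add these tetrahedra to our chain and call the result $c$. By Lemma \ref{celllem}(2), $O(c) \approx O(C_\phi)$.

Inside the loop there are $2w-1 \leq 4b-5$ triangles. Outside it is a polygon with no punctures, whose vertices lift to points along a single lift of the path $\partial D$. When $w=0$ we make no flips, and this describes all of $D$.
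Apart from at most two chords of horizontal faces, $\partial D$ lies in $\partial \Omega$. So each triangle of this polygon straightens to zero or into $\mathcal L(C)$.
Finally, $|\partial c|$ is at most the number of triangles in $\partial C_\phi$, which is bounded.
\end{proof}
\end{lem}

\subsection{Cycles of small area do not separate the column.}

Now let $M$ be the complement of $K_{n,m}$. The \emph{density} of a subset of $M$ over an interval $J \subset [0,n]$ is the fraction of the Euclidean volume of $\Delta \times J$ that it contains.
If $J$ has length $\ell$, we write $J^+$ for its $\ell$-neighbourhood.

\begin{prop}\label{keyprop}
For each $\tau$ there is an $\ell_0$ such that the following holds for every $n$ and all sufficiently large $m$. Let $J \subset [2\ell, n-2\ell]$ be an interval of length $\ell \geq \ell_0$.
Let $c \in E_3$ have $|\partial c| \leq \tau$, and suppose the triangles of $\partial c$ have at most $(4b-5)\pi+1$ of their area at heights in $J^+$.
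Then the density of $O(c)$ over $J$ is less than $1/20$ or greater than $19/20$.
\begin{proof}
The chain $\partial c$ is a cycle, so the oriented edges of its triangles cancel in pairs. Gluing them accordingly gives an oriented hyperbolic surface $S$, possibly disconnected, of area at most $\pi\tau$.
It comes with a map $F : S \to M$ that is a local isometric embedding on each triangle. A small cusp cross-section of $M$ pulls back to a closed horocycle around each ideal vertex, so $S$ is complete.

We use the thick-thin decomposition of $S$ (see \cite[Chapter 4]{Bus}). For small $\delta$, the points lying on essential loops of length less than $\delta$ form disjoint cusps and annuli.
Each of these \emph{thin components} is foliated by parallel curves of length at most $2\delta$, and has area at most the length of its boundary.
There are at most $3\tau/2$ boundary curves, and their geodesic curvature is at most $1$ in absolute value. There are at most $\tau/2$ \emph{thick components}, and their diameters are at most $R-1$ for some $R = R(\delta,\tau)$.
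Fix $\delta$ small enough that in addition
$$2\delta<\delta_0, \qquad 4b\delta<1, \qquad 18c_0^2\tau\delta < 1/40.$$
Take $r$ from Proposition \ref{geomprop} for this $R$. Put $r' = \tau(r+3)$ and $\ell_0 = 100\tau r'$.

If a boundary curve of a thin component is null-homotopic in $M$, lift it to $\Hyp^3$ and cone it off from one of its points. This gives a \emph{cap} of area and diameter at most $2\delta$.
The caps and the images of the thin components form the \emph{small set}, which has area at most $6\tau\delta$.

Join the thick components along those thin annuli that $F$ maps into $W$, and call the resulting compact connected surfaces \emph{pieces}. Let $Q$ be a piece whose image meets $\Delta \times J$,
at height $s$ say. We make three claims about $Q$.

\emph{Claim 1: $F(Q)$ and the caps on $\partial Q$ lie at heights within $r'$ of $s$.} Start at the thick component that meets the column. Proposition \ref{geomprop}(3) applies to it and to its caps.
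Crossing a thin annulus of $Q$ changes the height by less than $3$ and ends at a point of $W$, which is outside $V$. So the same argument applies to the next thick component, and there are at most $\tau/2$ steps.

\emph{Claim 2: $Q$ has fewer than $2b$ boundary curves.} By Claim 1, the area of $Q$ is at most $(4b-5)\pi+1$. If $Q$ had $k \geq 2b$ boundary curves, then the Gauss--Bonnet theorem would give
$$\mathrm{area}(Q) \geq 2\pi(k-2) - 2\delta k \geq (4b-4)\pi - 4b\delta > (4b-5)\pi+1.$$

\emph{Claim 3: a generic vertical line of the column that misses the caps meets $F(Q)$ an even number of times.} Let $\gamma$ be a boundary curve of $Q$ with no cap, and let $X$ be the adjacent thin component.
Every point of $F(X \cup \gamma)$ lies on an essential loop of length less than $\delta_0$. By Proposition \ref{geomprop}(2), $F(\gamma)$ lies in one component of $V \cup W$.
If that were a component of $W$, then for the same reason the connected set $F(X)$ could not leave it. In that case $X$ would be an annulus contained in $Q$, which it is not. So $F(\gamma)$ lies in one of the cylinders of $V$.
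Fill it with a singular disc in that cylinder, at the same heights. This disc is allowed to meet the knot.

Together with $F(Q)$ and its caps, these discs form a closed singular surface in $S^3$, at heights strictly between $0$ and $n$. By Claim 2 one of the $2b$ cylinders was not used, and the surface misses the strand in that cylinder.
Join this strand to our vertical line by arcs at heights $0$ and $n$. The resulting loop meets the closed surface an even number of times. The line misses $V$ and the caps, so Claim 3 follows.

Now choose $x$ and $y$ independently and uniformly in $[0,1]^2 \times J$. Join $x$ to $y$ by changing one coordinate at a time, with the height last. The line containing each leg is uniformly distributed among
the lines parallel to it that meet $[0,1]^2 \times J$. Inside the column the small set has Euclidean area at most $6c_0^2\tau\delta$. So the probability that one of the three lines meets the small set is less than $1/40$.
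By Claim 1, the pieces that meet $\Delta \times J$ occupy at most $\tau/2$ intervals of heights, each of length at most $2r'$. The probability that $h(x)$ or $h(y)$ lies in one of these intervals is at most $2\tau r'/\ell < 1/40$.

Outside these two events, the horizontal legs miss $F(S)$. For each piece, the vertical leg contains either all or none of the intersections of its line with that piece. By Claim 3 the path crosses $\partial c$ an even number of times, so $x$ and $y$ are both in $O(c)$ or both outside it.
The density $p$ therefore satisfies $2p(1-p) < 1/20$, which gives the result.
\end{proof}
\end{prop}

\subsection{Dividing by the reversal.}

\begin{thm}\label{platthm}
There are arbitrarily large $n$ such that $\deg(K_{n,m}) \geq 6b-2$ for all sufficiently large $m$.
\begin{proof}
Take $\tau$ from Lemma \ref{disclem} and $\ell_0$ from Proposition \ref{keyprop}. For $A \subset M$ let $\nu(A)$ be the Euclidean volume of its intersection with the column, so that $\nu(M)=n$ and $\nu \leq c_0^3\,\mathrm{vol}$.
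Choose an integer $\ell \geq \ell_0$ so large that each relation $A \approx A'$ in Lemmas \ref{celllem}(3), \ref{celllem}(4) and \ref{disclem} implies $\nu(A \triangle A') < \ell/100$.
These constants depend only on $b$. Let $n$ be a large multiple of $\ell$, and then let $m$ be large.

Suppose $\deg(K_{n,m}) \leq 6b-4$. Take a polygon $K \subset \Omega$ as above, and identify its complement with $M$. Note that the function $h$ on $M$ need not be related to the coordinates of $\Real^3$.

\emph{Three slabs.} Let $\Omega_t$ be the part of $\Omega$ where the third coordinate is at most $t$. For generic $t$ consider $\nu(O(\Omega_t))$. By Lemma \ref{celllem} it starts at $0$,
ends within a bounded distance of $n$, and has bounded oscillation near every $t$. So it comes within a bounded distance of $n/3$, and later of $2n/3$. Cut $\Omega$ at two such values of $t$.
By Lemma \ref{celllem}(3) the resulting slabs $C^1,C^2,C^3$ satisfy $\nu(O(C^i)) \geq n/4$, provided $n$ is large.

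\emph{Three intervals.} Divide $[0,n]$ into intervals of length $\ell$. The set $O(C^i)$ has density at least $1/8$ over at least a seventh of them. The triangles of $\mathcal L(C^i)$, each counted $\tau$ times, have total area at most $\pi\tau^2$.
Each height lies in at most four of the sets $J^+$. So there are at most $4\pi\tau^2$ intervals $J$ for which more than one unit of this area lies at heights in $J^+$.
For large $n$ we can therefore choose an interval $J_i \subset [2\ell,n-2\ell]$ that is not one of these, and over which $O(C^i)$ has density at least $1/8$.

\emph{Signs of planes.} Let $\mathcal S \cong S^3$ be the unit sphere in the space of affine functions on $\Real^3$, with the reversal $\phi \mapsto -\phi$. Let $U_i \subset \mathcal S$ be the set of functions that are generic for $C^i$ and vanish at no more than $2b-2$ points of $K \cap C^i$.
For $\phi \in U_i$, the chain $c$ given by Lemma \ref{disclem} satisfies the hypotheses of Proposition \ref{keyprop} for $J_i$. So the density of $O(C^i_\phi)$ over $J_i$ is either greater than $9/10$ or less than $1/10$.
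This divides $U_i$ into two sets, $U_i^+$ and $U_i^-$ respectively.

The constant function $1$ lies in $U_i$, and the choice of $J_i$ forces it into $U_i^+$. So $O(C^i)$ has density greater than $9/10$ over $J_i$. Since
$$O(C^i_\phi) \,\triangle\, O(C^i_{-\phi}) \approx O(C^i),$$
the reversal interchanges $U_i^+$ and $U_i^-$. By Lemma \ref{celllem}(4) the closures of $U_i^+$ and $U_i^-$ are disjoint.

Define $\Psi : \mathcal S \to \Real^3$ by
$$\Psi_i(\phi) = \mathrm{dist}(\phi,U_i^-) - \mathrm{dist}(\phi,U_i^+), \qquad i=1,2,3.$$
This map is continuous and odd, and $\Psi_i$ does not vanish on the closure of $U_i$. By the Borsuk--Ulam theorem $\Psi$ has a zero. The zero has a neighbourhood that misses $U_1 \cup U_2 \cup U_3$.
Choose $\phi$ in this neighbourhood and generic for all three slabs. Its plane meets $K$ at least $2b-1$ times in each slab, and so at least $6b-3$ times in all. This is a contradiction.
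As the geometric degree is even, $\deg(K_{n,m}) \geq 6b-2$.
\end{proof}
\end{thm}

For these knots $\br(K) \leq b$ by construction, so (\ref{upper}) gives
$$6b-2 \leq \deg(K) \leq 2\,\sbr(K) \leq 6\,\br(K)-2 \leq 6b-2.$$
Hence all these inequalities are equalities. The volume of $M$ is at least $n/c_0^3$, so infinitely many knot types occur. This completes the proof of Theorem \ref{mainthm}.

\section{The remaining cases: intermediate values and small knots}

By Kuiper's inequality and (\ref{upper}), a knot with bridge index $b \geq 2$ has superbridge index between $b+1$ and $3b-1$. The $(b,b+1)$-torus knot attains the lower end, and Theorem \ref{mainthm} supplies the upper end.
Torus knots never exceed $2b$, and we do not construct knots with $2b < \sbr(K) < 3b-1$.

\begin{conj}
For every $b \geq 2$, each integer from $b+1$ to $3b-1$ is the superbridge index of a knot with bridge index $b$.
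\end{conj}

Plats in which only some of the strands are braided in a complicated way are natural candidates.

In Section \ref{platsec} the particular form of the knots entered only through the plat structure and Proposition \ref{geomprop}. A long product region should also be present whenever the bridge sphere has large distance in the curve complex, although its
geometry is then less uniform.

\begin{conj}
For each $b \geq 3$, every knot with a $b$-bridge sphere of sufficiently large distance has superbridge index $3b-1$.
\end{conj}

Corollary \ref{twobridgecor} is the analogous statement for $b=2$. The constant $k_0$ there comes from Ramsey's theorem, and the constants of Section \ref{platsec} come from compactness arguments. So our results do not identify
the first two-bridge knot of superbridge index five. In the tables of \cite{Sho} the value is left undecided between $4$ and $5$ already for $9_2$.

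\end{document}
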